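\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\ns}{\nu^\star}
\newcommand{\Xs}{X^\star}
\newcommand{\ps}{p^\star}
\newcommand{\ks}{\kappa^\star}

\title{A short proof of convergence for the ergodic simulation\\ of McKean--Vlasov SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

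\begin{document}
\maketitle

\begin{abstract}
Chassagneux and Pag\`es showed that a self-interacting Euler scheme with decreasing steps converges to the invariant distribution of a confluent McKean--Vlasov SDE, with Wasserstein rates in quadratic mean and almost surely. We give a short self-contained proof in which one supermartingale inequality yields both modes of convergence. The rates improve, and the almost sure results need neither ellipticity nor fourth moments. One exponent of the original statement is misprinted: we prove the intended one, and determine when the printed one is valid.
\end{abstract}

\section{Introduction}

Fix integers $d,q\ge1$ and a $q$-dimensional Brownian motion $W$ on a filtered probability space $(\Omega,\mathcal A,\P,(\cF_t)_{t\ge0})$ with the usual conditions. Writing $[Y]$ for the law of $Y$, consider the McKean--Vlasov equation
\begin{equation}\label{mkv}
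\ud X_t=b(X_t,[X_t])\,\ud t+\sigma(X_t,[X_t])\,\ud W_t,\qquad X_0\in L^2(\cF_0),
\end{equation}
where $(b,\sigma):\R^d\times\cP_2(\R^d)\to\R^d\times\R^{d\times q}$. The standing assumption, called $(H^\star)$, is that for some $L>0$ and $\alpha>\beta\ge0$, and for all $x,y,\mu,\nu$,
\begin{gather}
|b(x,\mu)-b(y,\nu)|+\|\sigma(x,\mu)-\sigma(y,\nu)\|\le L\big(|x-y|+\cW_2(\mu,\nu)\big),\tag{$HL$}\label{HL}\\
2\big(b(x,\mu)-b(y,\nu)\,|\,x-y\big)+\|\sigma(x,\mu)-\sigma(y,\nu)\|^2\le-\alpha|x-y|^2+\beta\,\cW_2^2(\mu,\nu).\tag{$HC$}\label{HC}
\end{gather}
Equation \eqref{mkv} is then well posed \cite[Theorem 4.21]{CD}. It has a unique invariant distribution $\ns\in\cP_2(\R^d)$, and $\int|y|^{2\ps}\ns(\ud y)<\infty$ for some $\ps>1$ (Lemma \ref{le:inv}). For any such $\ps$, set
\[
\vt^\star:=1-\frac\beta\alpha,\qquad r^\star:=\frac{\vt^\star}{1+\vt^\star},\qquad
\ks:=\min\Big\{\frac12,\ \frac2d,\ 1-\frac1{\ps}\Big\}.
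\]
Three further assumptions appear in \cite{CP}. Here they only serve to ensure that $\ps\ge2$ is allowed.
\begin{itemize}
\item[] $(H^\star_{as})$: $(H^\star)$ holds and, for some $K'\ge0$ and $\alpha'>\beta'\ge0$,
\[2(b(x,\mu)\,|\,x)+3\|\sigma(x,\mu)\|^2\le K'-\alpha'|x|^2+\beta'\cW_2^2(\mu,\delta_0).\]
\item[] $(H_\sigma)$: $\|\sigma(x,\mu)\|\le L_\sigma\big(1+|x|\eta_1(x)+\cW_2(\mu,\delta_0)\eta_2(\mu)\big)$, where $\eta_1(x)\to0$ as $|x|\to\infty$ and $\eta_2(\mu)\to0$ as $\cW_2(\mu,\delta_0)\to\infty$.
\item[] $(H_{\sigma_\infty})$: $\sigma(\cdot,\mu)$ is bounded for some $\mu$.
\end{itemize}

Take non-increasing steps $\gamma_n>0$ with $\gamma_n\to0$ and $\Gamma_n:=\gamma_1+\dots+\gamma_n\to\infty$, and put $\Gamma_0:=0$. The scheme of Chassagneux and Pag\`es \cite{CP} starts from $\bar\cX_0=\cX_0\in L^2(\cF_0)$ and $\bar\nu_0=\delta_{\cX_0}$, and reads
\begin{equation}\label{scheme}
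\begin{aligned}
\bar\cX_{\Gamma_{n+1}}&=\bar\cX_{\Gamma_n}+\gamma_{n+1}\,b(\bar\cX_{\Gamma_n},\bar\nu_{\Gamma_n})+\sigma(\bar\cX_{\Gamma_n},\bar\nu_{\Gamma_n})(W_{\Gamma_{n+1}}-W_{\Gamma_n}),\quad n\ge0,\\
\bar\nu_{\Gamma_n}&=\frac1{\Gamma_n}\sum_{k=1}^n\gamma_k\,\delta_{\bar\cX_{\Gamma_{k-1}}},\quad n\ge1.
\end{aligned}
\end{equation}

Decreasing steps of this kind go back to \cite{LP}. Replacing the law by the occupation measure of one path was proposed in \cite{ABRS}. Du, Jiang and Li \cite{DJL} analysed the resulting self-interacting diffusion by synchronous coupling, and an Euler discretisation is studied in \cite{CL}. The proof in \cite{CP} goes through that diffusion. It needs time-uniform moment bounds for both the diffusion and the scheme, a pseudo-Gr\"onwall lemma and a stochastic Kronecker lemma. It also imports from \cite{CPnote} a rate for the occupation measure of the stationary solution, obtained by smoothing and a Poisson equation.

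Two recent works are close to ours. Alfonsi, Bally, Caramellino and Kohatsu-Higa \cite{ABCK} avoid the self-interacting diffusion, in a more general framework, by comparing the scheme with a law-dependent chain. They obtain rates in expectation from moment bounds, a regularisation of empirical measures and a generalised discrete Gr\"onwall lemma. Pag\`es and Panloup \cite{PP} obtain nearly i.i.d.\ mean rates for occupation measures, by adapting the method of \cite{FG} to processes that converge conditionally to equilibrium; see also \cite{SWWZ}.

Our proof has two steps.
\begin{itemize}
\item We couple the scheme directly with the stationary solution $\Xs$, and add to their squared distance about $\alpha$ times its time integral. Divided by a power of $\Gamma_n$, this sum is a supermartingale up to errors that involve only $\Xs$. Taking expectations gives the mean rate, and the supermartingale convergence theorem gives the almost sure rate. No time-uniform moment bound for the scheme is needed.
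\item Restarting $\Xs$ on time blocks reduces its occupation measure to an i.i.d.\ sample. This gives one maximal inequality, which again serves both modes of convergence.
\end{itemize}
The tools are classical. The synchronous coupling is that of \cite{DJL,CP}, and the supermartingale lemma is due to Robbins and Siegmund \cite{RS}. Trading dependent variables for independent ones by coupling is a standard device, see e.g.\ \cite{DP}. The dyadic transport bound \eqref{dyadic}, which we reprove, comes from \cite{DSS,FG}, and was combined with maximal inequalities in \cite{DM}. Our contribution is the choice of the supermartingale and the way these tools are put together.

Section \ref{se:stat} treats the stationary solution and Section \ref{se:scheme} the scheme. The Appendix contains a counterexample, which the proofs do not use.

\subsection{Main results}

The first theorem holds for arbitrary steps. The other two follow from it by substitution.

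\begin{Theorem}[Convergence of the empirical measure]\label{th:main}
Assume $(H^\star)$.
\begin{enumerate}[i)]
\item For $\kappa\in(0,\ks)$ and $\vt\in(0,\vt^\star)$, there is a constant $C$, independent of $\cX_0$, such that for all $n\ge1$
\[
\E\,\cW_2^2(\ns,\bar\nu_{\Gamma_n})\le C\,\Gamma_n^{-\kappa}+C\,\Gamma_n^{-\vt}\Big(1+\cW_2^2(\ns,[\cX_0])+\sum_{k=1}^n\gamma_k^2\,\Gamma_k^{\vt-1}\Big).
\]
In particular $\E\,\cW_2^2(\ns,\bar\nu_{\Gamma_n})\to0$.
\item If $0\le\vt<\vt^\star\wedge\ks$ and $\sum_k\gamma_k^2\,\Gamma_k^{\vt-1}<\infty$, then $\Gamma_n^{\vt}\,\cW_2^2(\ns,\bar\nu_{\Gamma_n})\to0$ a.s.
\end{enumerate}
\end{Theorem}

\begin{Theorem}[Rates in quadratic mean]\label{th:L2}
Assume $(H^\star)$ and let $\gamma_n=\gamma_1n^{-r}$ with $0<r\le r^\star$. For every $\zeta\in(0,\ks/2)$ and $\eta>0$, uniformly in $\cX_0$,
\[
\big(\E\,\cW_2^2(\ns,\bar\nu_{\Gamma_n})\big)^{\frac12}=O\big(n^{-(1-r)\zeta}\big)+\big(1+\cW_2(\ns,[\cX_0])\big)\,o\big(n^{-\frac r2+\eta}\big).
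\]
With $z(a):=\dfrac{a}{2(2(d+2)+a(d+3))}$, one may in particular take
\begin{enumerate}[i)]
\item $\zeta=z(2\ps-2)$ in all cases, and $\zeta=z(2\ps-1)$ whenever $2z(2\ps-1)<1-1/\ps$;
\item $\zeta=\frac1{2(d+3)}$ if $(H_\sigma)$ or $(H_{\sigma_\infty})$ holds.
\end{enumerate}
\end{Theorem}

\begin{Theorem}[Almost sure rates]\label{th:as}
Assume $(H^\star)$ and let $\gamma_n=\gamma_1n^{-r}$ with $0<r\le r^\star$. For every $\zeta\in(0,\ks/2)$ and $\eta>0$,
\[
\cW_2(\ns,\bar\nu_{\Gamma_n})=o\big(n^{-(1-r)\zeta}\big)+o\big(n^{-\frac r2+\eta}\big)\quad\text{a.s.}
\]
Under $(H^\star_{as})$ one may take $\zeta=\frac1{2(d+3)}$.
\end{Theorem}

\paragraph{Comments.} The number $\ks$ is the exponent of \cite{FG} for i.i.d.\ samples. The three main theorems of \cite{CP} are recovered as follows.

\smallskip\noindent\emph{Convergence.} Their first theorem is Theorem \ref{th:main}, with $\vt=0$ in ii). Indeed, their condition $\sum\gamma_{n+1}^2/\Gamma_n<\infty$ implies ours. Their assumption $(H^\star_{as})$ is not needed.

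\smallskip\noindent\emph{Almost sure rates.} Their third theorem assumes $(H^\star_{as})$ and uniform ellipticity, and takes $r=r^\star\wedge\frac13$. Its three bounds have the form of Theorem \ref{th:as} with additional factors larger than $1$. The exponent $\zeta$ is $\frac1{2(d+3)}$ under $(H_\sigma)$ or $(H_{\sigma_\infty})$, and otherwise
\[
\frac{(2\ps-1)^2}{2(2\ps+1)\{2(d+2)+(d+3)(d+2\ps-1)\}}<\frac1{2(d+3)} .
\]
So Theorem \ref{th:as} implies all three.

\smallskip\noindent\emph{Quadratic mean rates.} Their second theorem takes $r=r^\star$. Its items ii) and iii) are the bound of Theorem \ref{th:L2} ii), weakened by a factor $n^{\eta'}$ or a power of $\log n$. (We restore the square missing from the left-hand side of their item ii).)

Their item i) needs a correction. It is printed with $\zeta=z(2\ps-1)$. But the result of \cite{CPnote} on which it rests gives $z(a)$ under a moment of order $2+a$, so the intended exponent is $z(2\ps-2)$. Theorem \ref{th:L2} i) proves the intended exponent in all cases. It also proves the printed one when $2z(2\ps-1)<1-1/\ps$, for instance when $\ps\ge1+\frac1{d+2}$. Equality is covered too if $\ps$ comes from a mean-reversion condition, as it does in \cite{CP}, because $\ps$ can then be increased (Lemma \ref{le:inv}(b)). In the remaining range, $2z(2\ps-1)>1-1/\ps$, the printed bound is false in general: see the Appendix.

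\subsection{Notations}

We write $(\cdot\,|\,\cdot)$ for the Euclidean inner product, $\|\cdot\|$ for the Frobenius norm and $\E_n$ for $\E[\,\cdot\,|\cF_{\Gamma_n}]$. Constants $C$ may depend on the coefficients, the step sequence and the chosen exponents, but never on time or on $\cX_0$. After a product extension of the space, which does not affect the scheme, we may assume that $\cF_0$ carries independent random variables with any prescribed laws.

We use the convexity of the transport cost \cite[Theorem 4.8]{Vil}: for a probability measure $\pi$ and measurable families $(\mu_s)$, $(\mu'_s)$ of probability measures,
\begin{equation}\label{convex}
\cW_2^2\Big(\int\mu_s\,\pi(\ud s),\int\mu'_s\,\pi(\ud s)\Big)\le\int\cW_2^2(\mu_s,\mu'_s)\,\pi(\ud s).
\end{equation}
Assumption $(H^\star)$ is in force in Sections \ref{se:stat} and \ref{se:scheme}.

\section{The stationary solution}\label{se:stat}

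\subsection{The invariant distribution and its moments}

The facts in this subsection are standard, see e.g.\ \cite{Wang}.

\begin{Lemma}\label{le:inv}
\begin{enumerate}[(a)]
\item Equation \eqref{mkv} has a unique invariant distribution $\ns\in\cP_2(\R^d)$.
\item Set $B:=b(\cdot,\ns)$ and $\Sigma:=\sigma(\cdot,\ns)$. Suppose that, for some $p\ge1$ and $K,a>0$,
\begin{equation}\label{mr}
2(B(x)\,|\,x)+(2p-1)\|\Sigma(x)\|^2\le K-a|x|^2,\qquad x\in\R^d.
\end{equation}
Then $\ns$ has a finite moment of order $2p'$ for some $p'>p$.
\item Condition \eqref{mr} holds for $p=1$. It holds for $p=2$ under any of $(H^\star_{as})$, $(H_\sigma)$, $(H_{\sigma_\infty})$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) For two solutions of \eqref{mkv}, It\^o's formula and \eqref{HC} give $\frac{\ud}{\ud t}\E|X_t-X'_t|^2\le-(\alpha-\beta)\E|X_t-X_t'|^2$. The maps $[X_0]\mapsto[X_t]$, $t>0$, are therefore commuting strict contractions of the complete space $(\cP_2(\R^d),\cW_2)$. They have a unique common fixed point.

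(b) In the same way, two solutions of the frozen equation
\begin{equation}\label{frozen}
\ud X_t=B(X_t)\,\ud t+\Sigma(X_t)\,\ud W_t
\end{equation}
satisfy
\begin{equation}\label{contract}
\E|X_t-X'_t|^2\le e^{-\alpha(t-s)}\,\E|X_s-X'_s|^2,\qquad s\le t.
\end{equation}
Also, $\ns$ is invariant for \eqref{frozen}. As $\Sigma$ has linear growth, \eqref{mr} remains true for some $p'>p$, with other constants $K,a>0$. The generator of \eqref{frozen} then maps $|x|^{2p'}$ to at most $p'|x|^{2p'-2}(K-a|x|^2)\le C-a|x|^{2p'}$. So the solution started at $0$ satisfies $\sup_t\E|X_t|^{2p'}<\infty$. Its law tends to $\ns$ by \eqref{contract}, and Fatou's lemma applies.

(c) Taking $y=0$ and $\mu=\nu=\ns$ in \eqref{HC} gives $2(B(x)\,|\,x)+\|\Sigma(x)\|^2\le-\alpha|x|^2+C(1+|x|)$. This yields \eqref{mr} for $p=1$. It yields \eqref{mr} for every $p$ if $\|\Sigma(x)\|=o(|x|)$, which is the case under $(H_\sigma)$ and, by \eqref{HL}, under $(H_{\sigma_\infty})$. Under $(H^\star_{as})$, take $\mu=\ns$ in that assumption.
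\end{proof}

From now on $\xi_0,\xi_1,\dots$ are independent $\cF_0$-measurable variables with law $\ns$, and $\Xs$ is the solution of \eqref{frozen} started at $\xi_0$. It is a stationary process. We set
\[
\nu^{\Xs}_t:=\frac1t\int_0^t\delta_{\Xs_s}\,\ud s,\qquad D_t:=\cW_2(\nu^{\Xs}_t,\ns).
\]

\subsection{A maximal inequality for the empirical measure}

We begin with independent samples.

\begin{Lemma}\label{le:iid}
Let $(Y_k)_{k\ge0}$ be i.i.d.\ with law $\ns$, and let $\mu_n:=\frac1n\sum_{k<n}\delta_{Y_k}$. For $\kappa\in(0,\ks)$,
\[
\E\max_{1\le n\le N}n\,\cW_2^2(\mu_n,\ns)\le CN^{1-\kappa},\qquad N\ge1.
\]
\end{Lemma}

\begin{proof}
\textsc{Step 1} (\emph{Dyadic transport}). Let $A_0=(-1,1]^d$ and $A_i=(-2^i,2^i]^d\setminus(-2^{i-1},2^{i-1}]^d$ for $i\ge1$. Cut $(-2^i,2^i]^d$ into $2^{jd}$ equal half-open cubes, and let $\cQ_{i,j}$ be the partition they induce on $A_i$. We claim that, for $\mu,\nu\in\cP_2(\R^d)$,
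\begin{equation}\label{dyadic}
\cW_2^2(\mu,\nu)\le16d\sum_{i,j\ge0}4^{i-j}\sum_{Q\in\cQ_{i,j}}|\mu(Q)-\nu(Q)|.
\end{equation}
Fix $J$ and build a coupling in stages $j=J,J-1,\dots,0$. At stage $j$, inside each cell $Q\in\cQ_{i,j}$, couple as much as possible of the mass of $\mu$ and $\nu$ that is still free. This costs at most $d\,4^{i+1-j}$ per unit mass. Since the partitions are nested, it leaves a free mass $|\mu(Q)-\nu(Q)|$ in $Q$.

Stage $J$ costs at most $d\sum_i4^{i+1-J}\nu(A_i)=O(4^{-J})$. Stage $j<J$ moves only mass left free by stage $j+1$, so its cost is at most the terms of index $j+1$ in \eqref{dyadic}. Couple what remains after stage $0$ arbitrarily. As $|x-y|^2\le2|x|^2+2|y|^2$, this costs at most $2d\sum_i4^i|\mu(A_i)-\nu(A_i)|$, which is at most the terms of index $j=0$. Letting $J\to\infty$ proves \eqref{dyadic}.

\smallskip\noindent\textsc{Step 2} (\emph{Summation}). For each $Q$, the sequence $n(\mu_n(Q)-\ns(Q))$ is a centred random walk. The triangle inequality and Doob's $L^2$ inequality give, since $0<\kappa<\frac12$,
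\[
\E\max_{n\le N}n|\mu_n(Q)-\ns(Q)|\le2\min\big\{N\ns(Q),(N\ns(Q))^{\frac12}\big\}\le2\,(N\ns(Q))^{1-\kappa}.
\]
By H\"older's and Markov's inequalities,
\[
\sum_{Q\in\cQ_{i,j}}\ns(Q)^{1-\kappa}\le2^{jd\kappa}\,\ns(A_i)^{1-\kappa}\le C\,2^{jd\kappa}\,4^{-i\ps(1-\kappa)}.
\]
By \eqref{dyadic}, the expectation in the lemma is thus at most
\[
CN^{1-\kappa}\sum_{i\ge0}4^{i(1-\ps(1-\kappa))}\sum_{j\ge0}2^{j(d\kappa-2)}.
\]
Both series converge, because $\kappa<1-1/\ps$ and $\kappa<2/d$.
\end{proof}

\begin{Proposition}\label{pr:occ}
For $\kappa\in(0,\ks)$ and $T\ge1$,
\[
\E\sup_{0<t\le T}t\,D_t^2\le CT^{1-\kappa}.
\]
Consequently $\E D_t^2\le Ct^{-\kappa}$ for $t\ge1$, and $t^\kappa D_t^2\to0$ a.s.
\end{Proposition}

\begin{proof}
Fix $\kappa'\in(\kappa,\ks)$. Put $N=\lceil T\rceil$ and $\ell=1+\alpha^{-1}\log N$, so that $T\le N\ell$ and $Ne^{-\alpha\ell}\le1$. For $s\in[0,\ell)$, define
\[
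\mu^s_n:=\frac1n\sum_{k<n}\delta_{\Xs_{s+k\ell}},\qquad\Phi_s:=\max_{1\le n\le N}n\,\cW_2^2(\mu^s_n,\ns).
\]
Let $0<t\le T$ and $n(s):=\#\{k\ge0:s+k\ell<t\}\le N$. Then $t\,\nu_t^{\Xs}=\int_0^\ell n(s)\,\mu^s_{n(s)}\,\ud s$, and \eqref{convex} gives $tD_t^2\le\int_0^\ell\Phi_s\,\ud s$. By stationarity,
\[
\E\sup_{0<t\le T}tD_t^2\le\ell\;\E\,\Phi_0.
\]

Set $Y_0=\xi_0$. For $k\ge1$, let $Y_k$ be the value at time $k\ell$ of the solution of \eqref{frozen} started from $\xi_k$ at time $(k-1)\ell$. It has law $\ns$, and depends only on $\xi_k$ and the increments of $W$ on $[(k-1)\ell,k\ell]$. The $Y_k$ are therefore i.i.d. Moreover $\E|\Xs_{k\ell}-Y_k|^2\le Ce^{-\alpha\ell}$ by \eqref{contract}. The triangle inequality, \eqref{convex} and Lemma \ref{le:iid} now give
\[
\E\,\Phi_0\le2\sum_{k<N}\E|\Xs_{k\ell}-Y_k|^2+2\,\E\max_{n\le N}n\,\cW_2^2(\mu_n,\ns)\le CN^{1-\kappa'}.
\]
Since $\ell N^{1-\kappa'}\le CT^{1-\kappa}$, the maximal inequality follows.

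Applied with $\kappa'$, it shows that $\E\sup_{2^{j-1}\le t\le2^j}t^\kappa D_t^2\le C2^{-j(\kappa'-\kappa)}$. This is summable in $j$, whence the almost sure claim.
\end{proof}

\section{The numerical scheme}\label{se:scheme}

Write $b_n,\sigma_n$ for the values of $b,\sigma$ at $(\bar\cX_{\Gamma_n},\bar\nu_{\Gamma_n})$. For $t\in[\Gamma_n,\Gamma_{n+1})$, set
\[
u_t:=\bar\cX_{\Gamma_n}-\Xs_t,\qquad h_t:=b_n(t-\Gamma_n)+\sigma_n(W_t-W_{\Gamma_n}),\qquad\bar\cX_t:=\bar\cX_{\Gamma_n}+h_t.
\]
Thus $\bar\cX$ is the continuous interpolation of the scheme, and $\bar\cX_t-\Xs_t=u_t+h_t$. Set also
\[
w_n:=\cW_2(\bar\nu_{\Gamma_n},\ns),\qquad S_n:=\int_0^{\Gamma_n}|u_t|^2\,\ud t,\qquad m_0:=1+\cW_2^2(\ns,[\cX_0]).
\]
By \eqref{convex}, $\cW_2^2(\bar\nu_{\Gamma_n},\nu^{\Xs}_{\Gamma_n})\le S_n/\Gamma_n$. Hence
\begin{equation}\label{wn}
w_n\le(S_n/\Gamma_n)^{\frac12}+D_{\Gamma_n},\qquad n\ge1.
\end{equation}
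Finally, $\E|\cX_0|^2\le Cm_0$, so the linear growth of $b$ and $\sigma$ gives by induction the crude bound
\begin{equation}\label{crude}
\E\big[|\bar\cX_{\Gamma_n}|^2+w_n^2+S_n\big]\le C_n\,m_0,
\end{equation}
with a constant $C_n$ that may grow with $n$.

\subsection{Stability}

Let $\vt\in[0,\vt^\star)$. As $\beta/\alpha<1-\vt$, we can fix $\ve\in(0,\alpha/2)$ such that
\[
\rho:=(1+\ve)^2\,\frac{\beta+2\ve}{\alpha-2\ve}<1-\vt.
\]
Put $c:=1-\vt-\rho>0$ and, for $n\ge1$,
\[
V_n:=|\bar\cX_{\Gamma_n}-\Xs_{\Gamma_n}|^2+(\alpha-2\ve)S_n,\qquad U_n:=\Gamma_n^{\vt-1}V_n .
\]
By \eqref{wn},
\begin{equation}\label{wU}
w_n^2\le C\,\Gamma_n^{-\vt}U_n+2D_{\Gamma_n}^2.
\end{equation}

\begin{Proposition}\label{pr:super}
Let $\kappa\in(0,\ks)$. There is an integer $n_0$, independent of $\cX_0$, such that for $n\ge n_0$
\begin{equation}\label{super}
\E_nU_{n+1}\le\Big(1-c\,\frac{\gamma_{n+1}}{\Gamma_{n+1}}\Big)U_n+R_n,
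\end{equation}
where $R_n\ge0$ is $\cF_{\Gamma_n}$-measurable and $\E R_n\le C\gamma_{n+1}\Gamma_{n+1}^{\vt-1}\big(\Gamma_{n+1}^{-\kappa}+\gamma_{n+1}\big)$.
\end{Proposition}

\begin{proof}
\textsc{Step 1} (\emph{It\^o's formula on one step}). On $[\Gamma_n,\Gamma_{n+1})$, the drift of $|\bar\cX_t-\Xs_t|^2$ is
\[
G_t=2\big(u_t+h_t\,|\,b_n-B(\Xs_t)\big)+\|\sigma_n-\Sigma(\Xs_t)\|^2.
\]
Its local martingale part is a true martingale, by \eqref{crude} and the Burkholder--Davis--Gundy and Cauchy--Schwarz inequalities. Apply \eqref{HC} and \eqref{HL} to the pairs $(\bar\cX_{\Gamma_n},\bar\nu_{\Gamma_n})$ and $(\Xs_t,\ns)$:
\begin{align*}
G_t&\le-\alpha|u_t|^2+\beta w_n^2+2L|h_t|\,(|u_t|+w_n)\\
&\le-(\alpha-\ve)|u_t|^2+(\beta+\ve)w_n^2+2L^2\ve^{-1}|h_t|^2.
\end{align*}
By \eqref{HL} again, $|b_n|+\|\sigma_n\|\le C(1+|\Xs_t|+|u_t|+w_n)$, and the left-hand side is $\cF_{\Gamma_n}$-measurable. Therefore
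\[
\E_n|h_t|^2\le\gamma_{n+1}^2|b_n|^2+\gamma_{n+1}\|\sigma_n\|^2\le C'\gamma_{n+1}\,\E_n\big[1+|\Xs_t|^2+|u_t|^2+w_n^2\big]
\]
for some constant $C'$. Choose $n_0$ so that, for $n\ge n_0$, we have $2L^2C'\gamma_{n+1}\le\ve^2$, $\Gamma_n\ge1$ and $\Gamma_{n+1}\le(1+\ve)\Gamma_n$. For such $n$,
\[
\E_nG_t\le-(\alpha-2\ve)\,\E_n|u_t|^2+(\beta+2\ve)w_n^2+C\gamma_{n+1}\,\E_n\big[1+|\Xs_t|^2\big].
\]
Integrate over the step. The first term on the right cancels the increment of $(\alpha-2\ve)S_n$, so that
\begin{equation}\label{onestep}
\E_nV_{n+1}\le V_n+(\beta+2\ve)\gamma_{n+1}w_n^2+C\gamma_{n+1}I_n,\qquad I_n:=\int_{\Gamma_n}^{\Gamma_{n+1}}\E_n\big[1+|\Xs_t|^2\big]\ud t.
\end{equation}

\smallskip\noindent\textsc{Step 2} (\emph{Closing the inequality}). By \eqref{wn},
\[
w_n^2\le(1+\ve)\frac{S_n}{\Gamma_n}+CD_{\Gamma_n}^2\le\frac{(1+\ve)^2}{\alpha-2\ve}\,\frac{V_n}{\Gamma_{n+1}}+CD_{\Gamma_n}^2.
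\]
With $x:=\gamma_{n+1}/\Gamma_{n+1}$, inequality \eqref{onestep} becomes
\[
\E_nV_{n+1}\le(1+\rho x)V_n+C\gamma_{n+1}\big(D_{\Gamma_n}^2+I_n\big).
\]
Multiply by $\Gamma_{n+1}^{\vt-1}=(1-x)^{1-\vt}\,\Gamma_n^{\vt-1}$, and note that
\[
(1+\rho x)(1-x)^{1-\vt}\le(1+\rho x)\big(1-(1-\vt)x\big)\le1-cx.
\]
This gives \eqref{super} with $R_n=C\gamma_{n+1}\Gamma_{n+1}^{\vt-1}(D_{\Gamma_n}^2+I_n)$. The bound on $\E R_n$ follows from Proposition \ref{pr:occ} and $\E I_n\le C\gamma_{n+1}$.
\end{proof}

\subsection{Convergence to the invariant distribution}

\subsubsection{Proof of Theorem \ref{th:main}}

Comparison with an integral shows that
\begin{equation}\label{series}
\sum_{k\ge1}\gamma_k\Gamma_k^{-1-\delta}<\infty\quad(\delta>0),\qquad\qquad\sum_{k\le n}\gamma_k\Gamma_k^{\vt-1}\le\Gamma_n^\vt/\vt\quad(0<\vt<1).
\end{equation}

\noindent i) Apply Proposition \ref{pr:super} with some $\kappa'\in(\kappa,\ks)$, take expectations and sum. With \eqref{crude} at $n_0$, we get for $n\ge n_0$
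\[
\E U_n\le Cm_0+C\sum_{k\le n}\gamma_k\Gamma_k^{\vt-1-\kappa'}+C\sum_{k\le n}\gamma_k^2\Gamma_k^{\vt-1}.
\]
For $k\le n$ we have $\Gamma_k^{\vt-\kappa}\le\gamma_1^{\vt-\kappa}+\Gamma_n^{\vt-\kappa}$. By \eqref{series} with $\delta=\kappa'-\kappa$, the first sum is thus at most $C(1+\Gamma_n^{\vt-\kappa})$. The announced bound follows from \eqref{wU} and Proposition \ref{pr:occ}, the indices $n<n_0$ being covered by \eqref{crude}. It tends to $0$, since $\gamma_k\to0$ and \eqref{series} imply $\sum_{k\le n}\gamma_k^2\Gamma_k^{\vt-1}=o(\Gamma_n^\vt)$.

\smallskip\noindent ii) The Robbins--Siegmund lemma \cite{RS} states the following. If nonnegative adapted sequences satisfy $\E_nU_{n+1}\le U_n-Z_n+R_n$ and $\sum R_n<\infty$ a.s., then a.s.\ $U_n$ converges and $\sum Z_n<\infty$.

Apply Proposition \ref{pr:super} with $\kappa\in(\vt,\ks)$. By \eqref{series} and the assumption on the steps, $\sum\E R_n<\infty$. So, almost surely, $U_n$ converges and $\sum_nU_n\gamma_{n+1}/\Gamma_{n+1}<\infty$. But $\sum_k\gamma_k/\Gamma_k=\infty$, because $\prod_{k=2}^n(1-\gamma_k/\Gamma_k)=\gamma_1/\Gamma_n\to0$. Hence $U_n\to0$ a.s. By \eqref{wU} and Proposition \ref{pr:occ},
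\[
\Gamma_n^\vt w_n^2\le CU_n+2\,\Gamma_n^\vt D_{\Gamma_n}^2\longrightarrow0\quad\text{a.s.}\tag*{$\Box$}
\]

\subsubsection{Proof of Theorems \ref{th:L2} and \ref{th:as}}

Here $\Gamma_n$ is of order $n^{1-r}$, so $\gamma_k^2\Gamma_k^{\vt-1}$ is of order $k^{-1-r+(1-r)\vt}$. This is summable when $\vt<\frac r{1-r}$, and $\frac r{1-r}\le\vt^\star$ because $r\le r^\star$. We may assume $\eta<r$. The bound of Theorem \ref{th:L2} is then Theorem \ref{th:main} i) with $\kappa=2\zeta$ and $\vt=\frac{r-\eta}{1-r}$. The bound of Theorem \ref{th:as} is Theorem \ref{th:main} ii) with $\vt=2\zeta\wedge\frac{r-\eta}{1-r}$.

It remains to check that the listed values of $\zeta$ are below $\ks/2$. For $a>0$,
\[
2z(a)<\frac1{d+3}<\min\Big\{\frac12,\frac2d\Big\}\qquad\text{and}\qquad2z(a)<\frac a{2+a}.
\]
As $\frac a{2+a}=1-1/\ps$ for $a=2\ps-2$, this proves Theorem \ref{th:L2} i). Under any of $(H^\star_{as})$, $(H_\sigma)$, $(H_{\sigma_\infty})$, Lemma \ref{le:inv} allows $\ps=2$. Then $\ks=\min\{\frac12,\frac2d\}>\frac1{d+3}$, which gives the remaining claims. \hfill$\Box$

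\appendix
\section{Appendix: the exponent $1-1/\ps$ cannot be improved}

\begin{Proposition}
Let $d\ge1$, $p>1$ and $\delta>0$. There are coefficients satisfying $(H^\star)$ with $\beta=0$ and $\int|y|^{2p}\ns(\ud y)<\infty$ such that, for $\cX_0=0$ and $\gamma_1$ small enough,
\[
\liminf_{n\to\infty}\ \Gamma_n^{\,1-\frac1p+\delta}\;\E\,\cW_2^2(\ns,\bar\nu_{\Gamma_n})>0.
\]
\end{Proposition}

In this example $r^\star=\frac12$, so $\Gamma_n$ is of order $n^{1/2}$ for the steps of \cite{CP}. The bound printed there, with $\ps=p$, would give $\E\,\cW_2^2(\ns,\bar\nu_{\Gamma_n})=O(\Gamma_n^{-2z(2p-1)})$. If $2z(2p-1)>1-1/p$, this contradicts the proposition for small $\delta$.

\begin{proof}
It suffices to treat $d=1$, since one can add noiseless coordinates with drift $-x^i$. Let $m=2p(1+\delta)$ and $\varsigma^2=2/(m-1)$, and take
\[
b(x)=-x,\qquad\sigma(x)=\varsigma\sqrt{1+x^2}.
\]
Then $(H^\star)$ holds with $\alpha=2-\varsigma^2>0$ and $\beta=0$. The invariant density is proportional to $(1+x^2)^{-(m+1)/2}$, so its moment of order $2p<m$ is finite.

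Put $\lambda=1-(2p-1)\varsigma^2/2\in(0,1)$ and assume $\gamma_1\le\lambda$. For $Z\sim\mathcal N(0,1)$ and real $u,v$, Gaussian hypercontractivity \cite{Nel} gives $\E|u+vZ|^{2p}\le(u^2+(2p-1)v^2)^p$. Write $x=\bar\cX_{\Gamma_k}$ and $\gamma=\gamma_{k+1}$. Using the convexity of $y\mapsto y^p$ in the last step, we get
\begin{align*}
\E_k|\bar\cX_{\Gamma_{k+1}}|^{2p}&\le\big((1-\gamma)^2x^2+2(1-\lambda)\gamma(1+x^2)\big)^p\\
&\le\big((1-\lambda\gamma)x^2+2\gamma\big)^p\le|x|^{2p}+K\gamma,\qquad K:=\lambda(2/\lambda)^p.
\end{align*}
Thus $|\bar\cX_{\Gamma_k}|^{2p}+K(\Gamma_n-\Gamma_k)$, $0\le k\le n$, is a nonnegative supermartingale starting at $K\Gamma_n$. Let $R=(2K\Gamma_n)^{1/(2p)}$. By the maximal inequality, $\max_{k\le n}|\bar\cX_{\Gamma_k}|\le R$ with probability at least $\frac12$. On this event $\bar\nu_{\Gamma_n}$ is carried by $[-R,R]$, so that, for large $n$,
\[
\cW_2^2(\ns,\bar\nu_{\Gamma_n})\ge R^2\,\ns(|x|>2R)\ge C^{-1}R^{2-m}.
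\]
Since $(m-2)/(2p)=1-\frac1p+\delta$, the proof is complete.
\end{proof}

\end{document}
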